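# Cartan inclusions that do not embed into group inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every countable non-amenable group $\Gamma$ has a free ergodic probability measure preserving action $\Gamma\curvearrowright Z$ such that $L^\infty(Z)\subset L^\infty(Z)\rtimes\Gamma$ does not embed into $LH\subset LG$, for any discrete group $G$ and any abelian subgroup $H$. This gives a negative answer to the version for Cartan inclusions of the question whether every separable II$_1$ factor embeds into a group factor. The question for factors alone is not settled here.

## §0. Introduction.

This paper concerns the problem of which finite von Neumann algebras can be found inside group von Neumann algebras. There are II$_1$ factors which are not isomorphic to any $LG$ ([Co75]), and no separable II$_1$ factor contains all the others ([Oz04]). Neither fact prevents a given factor from *embedding* into some $LG$. Chifan, Drimbe and Ioana asked whether every separable II$_1$ factor does ([CDI23]). Recently, Ma showed that ultraproducts such as $R^\omega$ do not ([Ma26]). These algebras are non-separable. In the separable case we know of no published obstruction that applies to all groups $G$.

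For a group measure space factor $M=L^\infty(Z)\rtimes\Gamma$ the question has a natural relative form. Say that $L^\infty(Z)\subset M$ *embeds into a group inclusion* if there are a discrete group $G$, an abelian subgroup $H$ and a non-zero normal $*$-homomorphism $\theta:M\to LG$ with $\theta(L^\infty(Z))\subset LH$. We require neither that $H$ be normal nor that $\theta$ be unital.

The basic examples come from *algebraic actions*, that is, actions by automorphisms of compact metrizable abelian groups. The class of examples is closed under passing to ergodic subequivalence relations. It therefore contains those of free Bernoulli actions and of $SL_2(\mathbb Z)\curvearrowright\mathbb T^2$, which were studied in [CI10] and [Io10]. It also contains all free ergodic probability measure preserving (p.m.p.) actions of infinite amenable groups. We show that this last property characterizes amenability.

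**0.1 Theorem** (Corollary 3.2). *A countably infinite group $\Gamma$ is non-amenable if and only if it has a free ergodic p.m.p. action $\Gamma\curvearrowright Z$ such that $L^\infty(Z)\subset L^\infty(Z)\rtimes\Gamma$ does not embed into a group inclusion.*

No assumption is made on $G$, or on the images of the canonical unitaries. Nevertheless, Theorem 0.1 falls short of answering the question of [CDI23]. It says nothing about embeddings for which the Fourier supports of the elements of $\theta(L^\infty(Z))$ generate a non-abelian group.

For equivalence relations, we obtain that algebraic actions are not universal, even if restrictions, subrelations and quotients are all allowed.

**0.2 Theorem** (Corollary 3.3). *Every countable non-amenable group has a free ergodic p.m.p. action whose orbit equivalence relation is not a class-bijective quotient of a subrelation of a restriction of the orbit equivalence relation of any algebraic action.*

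In particular, there are treeable equivalence relations with this property.

The proof has two steps. In Section 2 we consider a free group acting on a finite colored set. We show that if the coloring is random, then any copy of this system in a group inclusion needs many Fourier coefficients. This is a counting argument, in the spirit of Shannon's bound for circuits ([Sh49]). It works because the relations with bounded exponents among $n$ elements of an abelian group can be described with polynomially many bits in $n$.

In Section 3 we combine infinitely many such finite systems into one action. We use a relative property (T) subset of a generalized wreath product, found by Chifan and Ioana ([CI11]), to bound in advance the number of Fourier coefficients available to each of them.

## §1. Preliminaries.

We first fix a way of measuring the size of an element of a group algebra and state two known results. We then describe the Fourier transform on double cosets and prove a lemma on percolation.

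We view $LG$ as a subspace of $\ell^2G$ and denote its trace by $\tau$. For a subgroup $H$, the conditional expectation $E_H:LG\to LH$ erases the coefficients outside $H$.

**1.1 Definition.** An element $x\in\mathbb CG$ is *$m$-simple* if $\|x\|\le1$ in $LG$, its support has at most $m$ elements, and the real and imaginary parts of its coefficients are rational numbers with denominators at most $m$.

If $x$ is $m$-simple, then so is $E_H(x)$. By Kaplansky's density theorem, every contraction in $LG$ can be approximated in $\|\cdot\|_2$ by $m$-simple elements, with $m$ large.

**1.2 Theorem** ([CI11, Theorem 3.1(1)], in the form given by [Co06, Theorem 1.1]). *Let $F\to\Lambda$ be a surjection from a finitely generated free group onto a group with property (T). Let $q\ge2$ and $\Sigma=(\bigoplus_\Lambda\mathbb Z/q)\rtimes F$, and denote by $b_\lambda$ the standard generator of the copy of $\mathbb Z/q$ at $\lambda\in\Lambda$. Let $S$ be a finite generating set of $\Sigma$.*

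*Then for every $\eta>0$ there is $\varepsilon>0$ with the following property. If $\varphi$ is a normalized positive definite function on $\Sigma$ and $|1-\varphi(s)|\le\varepsilon$ for all $s\in S$, then $|1-\varphi(b_\lambda)|\le\eta$ for all $\lambda\in\Lambda$.*

The next result combines the theorem of Gaboriau and Lyons with Epstein's co-induction.

**1.3 Theorem** ([GL09], [Ep07]; see also [IKT09, Section 3]). *Let $\Gamma$ be a countable non-amenable group and let $\mathbb F_2\curvearrowright X$ be a p.m.p. action. Then there are a free p.m.p. action $\Gamma\curvearrowright Z$ and a p.m.p. action $\mathbb F_2\curvearrowright Z$ which has its orbits inside the $\Gamma$-orbits and has $\mathbb F_2\curvearrowright X$ as a quotient.*

The same holds with $\mathbb F_5$ in place of $\mathbb F_2$, by first co-inducing along an embedding $\mathbb F_5<\mathbb F_2$.

**1.4 The Fourier transform on double cosets.** Let $G$ be countable, let $H<G$ be abelian and put $Y=\hat H$, so that $LH=L^\infty(Y)$. Fix a set $\mathcal D$ of representatives for $H\backslash G/H$. For $g\in\mathcal D$, define the compact group
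$$K_g=\{(y,y')\in Y\times Y\mid y(h)=y'(g^{-1}hg)\text{ for all }h\in H\cap gHg^{-1}\}.$$
Since characters extend from subgroups, both projections $K_g\to Y$ are onto.

Sending $hgh'$ to the character $(y,y')\mapsto y(h)y'(h')$ is a well defined bijection from $HgH$ onto $\hat K_g$. We thus get a unitary
$$\ell^2G\ni\xi\mapsto F_\xi\in L^2\Big(\bigsqcup_{g\in\mathcal D}K_g\Big),$$
where each $K_g$ carries its Haar probability measure. It satisfies
$$F_{b\xi b'}(y,y')=b(y)F_\xi(y,y')b'(y'),\qquad b,b'\in LH.\tag{a}$$
For $\xi\in LG$, it follows that the two marginals of the measure with density $|F_\xi|^2$ have densities $E_H(\xi\xi^*)$ and $E_H(\xi^*\xi)$.

Now let $T$ be a finite tree with oriented edges, and let $\mathbf g$ be a labeling of its edges by elements of $\mathcal D$. Put
$$K_{T,\mathbf g}=\{(y_w)_{w\in T}\in Y^T\mid (y_w,y_{w'})\in K_{\mathbf g(f)}\text{ for every edge }f=(w,w')\}.$$
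By adding one leaf at a time, we see that the restriction map from $K_{T,\mathbf g}$ to the group of any subtree is onto.

Let $K_T=\bigsqcup_{\mathbf g}K_{T,\mathbf g}$ and let $\mu_T$ be the sum of the Haar probability measures. For an edge $f$, write $F^f_\xi$ for the function on $K_T$ obtained by evaluating $F_\xi$ at the label and the two coordinates of $f$.

Suppose that $T'$ is obtained from $T$ by adding an edge $f$ that joins $w\in T$ to a new vertex. Then $K_{T',\mathbf g}$ is the fiber product over $Y$ of $K_{T,\mathbf g}$ and $K_{\mathbf g(f)}$. Integrating over the fibers and summing over the label of $f$ gives, for every measurable $\phi\ge0$ on $K_T$,
$$\int_{K_{T'}}\phi\,|F^f_\xi|^2\,d\mu_{T'}=\int_{K_T}\phi\;b(y_w)\,d\mu_T.\tag{b}$$
Here $b=E_H(\xi\xi^*)$ if $f$ starts at $w$, and $b=E_H(\xi^*\xi)$ if $f$ ends at $w$.

Finally, we record a standard application of the mass transport principle (compare [Hä97], [BLPS99]).

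**1.5 Lemma.** *Consider an invariant bond percolation on the $6$-regular Cayley tree of $\mathbb F_3$ in which each edge is closed with probability at most $1/6$. Then, with probability at least $1/2$, the identity lies in an open subtree all of whose degrees are at least $3$.*

*Proof.* We delete vertices in rounds. In each round we delete every remaining vertex which has at most two open edges to remaining vertices, and we let it send a unit of mass along each of these edges.

A deleted vertex has at least four other edges. Each of them is either closed or has brought it a unit of mass in an earlier round. The expected number of closed edges at the identity is at most $1$, and the expected mass received equals the expected mass sent. So the probability $\alpha$ that the identity is eventually deleted satisfies $4\alpha\le1+2\alpha$.

Every vertex which is never deleted has at least three open edges to such vertices. ∎

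## §2. Finite colored sets of large complexity.

The goal of this section is to show that the number of Fourier coefficients needed to realize a finite colored $\mathbb F_3$-set in a group inclusion is unbounded, although the numbers of generators and of colors are fixed.

Let $s_1,s_2,s_3$ be free generators of $\mathbb F_3$, and put
$$q=2^{17},\qquad\zeta=e^{2\pi i/q},\qquad\delta=\frac1{4q}.$$
A *colored set* is a non-empty finite $\mathbb F_3$-set $W$ with a map $c:W\to\mathbb Z/q$ whose fibers all have the same size.

A *model* of $W$ consists of:

- a countable group $G$ and an abelian subgroup $H$;
- mutually orthogonal projections $(p_v)_{v\in W}$ in $LH$, of equal non-zero trace, with sum $p$;
- unitaries $u_1,u_2,u_3$ of $p(LG)p$ such that $u_ip_vu_i^*=p_{s_iv}$.

Write $\beta=\tau(p)$ and $a=\sum_v\zeta^{c(v)}p_v$. The model has *complexity at most $m$* if $\beta\ge1/m$ and there are $m$-simple elements $x_0\in\mathbb CH$ and $x_1,x_2,x_3\in\mathbb CG$ with
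$$\|x_0p-a\|_2\le\delta\sqrt\beta,\qquad\|x_i-u_i\|_2\le\delta\sqrt\beta\quad(i=1,2,3).$$

**2.1 Theorem.** *For every $m$ there is a colored set which has no model of complexity at most $m$.*

The proof rests on two propositions, for which we need some notation. Orient the Cayley tree of $\mathbb F_3$ so that its edges are the pairs $f=(w,ws_i)$, and write $i(f)=i$. Let $R\ge2$ be an integer, let $B_R$ be the ball of radius $R$ about the identity $1$, and put $t=2^R$.

Let $\mathcal S$ be the set of subtrees of $B_R$ which contain $1$ and have exactly $t$ vertices. Such a subtree is determined by listing, in breadth-first order, which of the six edges at each of its vertices it contains. Hence $|\mathcal S|\le2^{6t}$.

A *pattern* is a pair $(T,\kappa)$ with $T\in\mathcal S$ and $\kappa:T\to\mathbb Z/q$. A point $v$ of a colored set *displays* $(T,\kappa)$ if $c(w^{-1}v)=\kappa(w)$ for all $w\in T$.

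The closed discs of radius $1/q$ about the points $\zeta^k$ are disjoint. By the Stone–Weierstrass theorem, we can fix real-valued polynomials $\psi_k$ in $z,\bar z$, for $k\in\mathbb Z/q$, such that on the closed unit disc
$$\psi_k\ge0,\qquad\sum_k\psi_k\le2,\qquad\psi_k(z)\ge1\ \text{ if }|z-\zeta^k|\le1/q.$$

Given $H<G$ as in 1.4 and $m$-simple elements $x_0\in\mathbb CH$, $x_1,x_2,x_3\in\mathbb CG$, define
$$Q(T,\kappa)=\int_{K_T}\ \prod_f|F^f_{x_{i(f)}}|^2\ \prod_{w\in T}\psi_{\kappa(w)}(x_0(y_w))\ d\mu_T,$$
where $f$ runs over the edges of $T$. Call a pattern *heavy* if $Q(T,\kappa)\ge2^{-9t}$.

The first proposition says that the set of heavy patterns is small and has a short description.

**2.2 Proposition.** *(1) At most $2^{16t}$ patterns are heavy.*

*(2) There is $C=C(m)>1$ such that, for every $R$, at most $\exp(C^R)$ different functions $Q$ arise as $G$, $H$, $\mathcal D$ and the $m$-simple elements $x_0,\dots,x_3$ vary.*

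*Proof.* (1) Since $\|x_i\|\le1$, we have $E_H(x_ix_i^*)\le1$ and $E_H(x_i^*x_i)\le1$. Summing over $\kappa$ and removing leaves by (b) gives $\sum_\kappa Q(T,\kappa)\le2^t$. The sum of $Q$ over all patterns is therefore at most $2^{7t}$.

(2) Let $g_1,\dots,g_d\in\mathcal D$, with $d\le3m$, represent the distinct double cosets that meet the supports of $x_1,x_2,x_3$. Choose $h_1,\dots,h_{7m}\in H$ so that this list contains the support of $x_0$ and every element of the other three supports has the form $h_jg_lh_{j'}$.

By the *formal data* we mean the number $d$ together with the coefficients and the indices in the resulting expressions for $x_0,\dots,x_3$. The number of possible formal data is finite and depends only on $m$.

Only labelings $\mathbf g$ with values in $\{g_1,\dots,g_d\}$ contribute to $Q(T,\kappa)$. On $K_{T,\mathbf g}$ the integrand expands as a linear combination of characters
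$$(y_w)_w\mapsto\prod_{w}\prod_{j=1}^{7m}y_w(h_j)^{k_{w,j}},\qquad|k_{w,j}|\le L,\tag{c}$$
where $L=6+\max_k\deg\psi_k$. The coefficients of this expansion are determined by the formal data, the pattern and the indices of the labels. The integral of the character (c) is $1$ if it is trivial on $K_{T,\mathbf g}$, and $0$ otherwise.

To treat all pairs $(T,\mathbf g)$ at once, let $\mathcal T$ be the rooted tree of depth $R$ in which every vertex of depth less than $R$ has one child for each pair $(s_i^{\pm1},g_l)$. The edge to this child has label $g_l$. It points away from the root for the exponent $+1$ and towards the root for $-1$. Then $|\mathcal T|\le(19m)^R$.

Let $K$ be the compact group associated with this labeled tree in 1.4. Every contributing pair $(T,\mathbf g)$ is canonically a labeled subtree of $\mathcal T$, and $K\to K_{T,\mathbf g}$ is onto. Put $n=7m|\mathcal T|$. We conclude that $Q$ is determined by the formal data and by the set
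$$N=\{k\in\mathbb Z^n\cap[-L,L]^n\mid\text{the character (c) is trivial on }K\}.$$

It remains to count the possible sets $N$. If $\Pi$ is the subgroup of $\mathbb Z^n$ generated by $N$, then $N=\Pi\cap[-L,L]^n$.

Take a maximal linearly independent subset of $N$ and a non-zero maximal minor of the matrix it forms. The projection to the coordinates of this minor is injective on $\Pi$. Hence the chosen subset generates a subgroup of index at most $(nL)^n$ in $\Pi$. Adjoining an element of $N$ outside the current subgroup at least halves the index.

So $\Pi$ is generated by at most $n(1+\log_2(nL))$ elements of $N$, and the number of possibilities for $N$ is at most
$$(2L+1)^{n^2(1+\log_2(nL))}.$$
Since $n\le7m(19m)^R$, this proves (2). ∎

The second proposition relates heavy patterns to models. Since $\delta$ is fixed while $R$ will be large, we cannot approximate products of length $R$ in the $u_i$. Instead, we show that the approximations are good along a large random subtree.

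**2.3 Proposition.** *Let $W$ be a colored set with $4m|W|\le2^t$. Suppose that $W$ has a model of complexity at most $m$, and define $Q$ using the corresponding elements $x_0,\dots,x_3$. Then at least a quarter of the points of $W$ display a heavy pattern.*

*Proof.* Let $Y_0\subset Y$ be the set with indicator function $p$. Let $\rho:Y_0\to W$ be the map whose fibers have indicator functions $p_v$. We have $u_iu_i^*=u_i^*u_i=p$, and by (a) the function $F_{u_i}$ vanishes unless both coordinates lie in $Y_0$.

For a finite subtree $T$ of the Cayley tree with at least one edge, consider the measure
$$\beta^{-1}\prod_f|F^f_{u_{i(f)}}|^2\,d\mu_T.\tag{d}$$
By (b), these are probability measures and are consistent under restriction. They define an $\mathbb F_3$-invariant probability measure $\mathbb P$ on configurations consisting of a point $y_w\in Y_0$ at each vertex and a label in $\mathcal D$ on each edge. Each $y_w$ is distributed according to the normalized Haar measure on $Y_0$. In particular, $\rho(y_1)$ is uniform on $W$.

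Applying (a) to $u_ip_v=p_{s_iv}u_i$, we get that $\rho(y)=s_i\rho(y')$ almost everywhere on $\{F_{u_i}\ne0\}$. Therefore, almost surely,
$$\rho(y_w)=w^{-1}\rho(y_1)\quad\text{for all }w\in\mathbb F_3.\tag{e}$$

Declare an edge $f=(w,ws_i)$ *open* if $|F^f_{u_i}|\le2|F^f_{x_i}|$ and if $|x_0-a|\le1/q$ at both $y_w$ and $y_{ws_i}$. Where the first condition fails we have $|F_{u_i}|\le2|F_{u_i}-F_{x_i}|$, so this happens with probability at most
$$4\beta^{-1}\|u_i-x_i\|_2^2\le4\delta^2.$$
By Chebyshev's inequality, the second condition fails with probability at most $2q^2\delta^2=1/8$. Thus each edge is closed with probability at most $1/6$.

A tree with degrees at least $3$ has at least $2^R$ vertices within distance $R$ of any of its vertices. By Lemma 1.5, the event $\Omega$ that some $T\in\mathcal S$ is open has probability at least $1/2$.

The numbers $\mathbb P(\Omega,\ \rho(y_1)=v)$, for $v\in W$, are at most $1/|W|$ and have sum at least $1/2$. So at least a quarter of them are at least $1/(4|W|)$. For such a point $v$, there is $T\in\mathcal S$ with
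$$\mathbb P(T\text{ is open},\ \rho(y_1)=v)\ge\frac{2^{-6t}}{4|W|}.$$

Put $\kappa(w)=c(w^{-1}v)$, so that $v$ displays $(T,\kappa)$. On the event above, (e) gives $a(y_w)=\zeta^{\kappa(w)}$, and hence $\psi_{\kappa(w)}(x_0(y_w))\ge1$, for all $w\in T$. Comparing (d) with the definition of $Q$, we obtain
$$\mathbb P(T\text{ is open},\ \rho(y_1)=v)\le\beta^{-1}4^t\,Q(T,\kappa).$$
Since $\beta\ge1/m$, it follows that $Q(T,\kappa)\ge2^{-8t}/(4m|W|)\ge2^{-9t}$. ∎

*Proof of Theorem 2.1.* Embed $\mathbb F_3$ into $SL_2(\mathbb Z)$. The entries of the elements of $B_R$ grow at most exponentially with $R$. Reducing modulo a suitable integer, we get a finite quotient $\Phi$ of $\mathbb F_3$ into which $B_R$ injects, with $|\Phi|\le C_0^R$ for an absolute constant $C_0$.

Let $C=C(m)$ be given by Proposition 2.2, put $\ell=\lceil33C^R\rceil$, and let
$$W=\Phi\times\{1,\dots,\ell\}\times\mathbb Z/q,$$
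with $\mathbb F_3$ acting on the first factor. As $|W|$ grows only exponentially with $R$, we can fix $R\ge2$ such that $4m|W|\le2^{2^R}=2^t$.

Choose $c_0:\Phi\times\{1,\dots,\ell\}\to\mathbb Z/q$ uniformly at random and put $c(\gamma,j,k)=c_0(\gamma,j)+k$. For every choice of $c_0$, this makes $W$ a colored set.

Fix one of the functions $Q$. A given point of $W$ displays a given pattern with probability $q^{-t}$. By Proposition 2.2(1), it displays some heavy pattern with probability at most $2^{16t}q^{-t}=2^{-t}\le1/8$.

Consider the proportion of points displaying a heavy pattern in each of the $\ell$ sets $\Phi\times\{j\}\times\mathbb Z/q$. These are independent random variables with values in $[0,1]$ and mean at most $1/8$. By Hoeffding's inequality, their average is at least $1/4$ with probability at most $e^{-\ell/32}$.

Since $\exp(C^R)e^{-\ell/32}<1$, there is a coloring such that, for every $Q$, fewer than a quarter of the points display a heavy pattern. By Proposition 2.3, this colored set has no model of complexity at most $m$. ∎

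## §3. Actions that do not embed into group inclusions.

In this section we assemble the colored sets of Theorem 2.1 into a single action and deduce the results stated in the introduction.

**3.1 Theorem.** *There is an ergodic p.m.p. action $\mathbb F_5\curvearrowright X$ for which the following data do not exist:*

- *a discrete group $G$ and an abelian subgroup $H$;*
- *a non-zero normal $*$-homomorphism $\theta:L^\infty(X)\to LH$ such that $\tau\circ\theta$ is a multiple of the integral;*
- *a homomorphism $g\mapsto v_g$ from $\mathbb F_5$ to the unitary group of $\theta(1)(LG)\theta(1)$ such that $v_g\theta(\phi)v_g^*=\theta(\phi\circ g^{-1})$ for all $g$ and $\phi$.*

**3.2 Corollary.** *A countably infinite group $\Gamma$ is non-amenable if and only if it has a free ergodic p.m.p. action $\Gamma\curvearrowright Z$ such that $L^\infty(Z)\subset L^\infty(Z)\rtimes\Gamma$ does not embed into a group inclusion.*

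*Proof.* If $\Gamma$ is amenable, then by [OW80] every such inclusion is isomorphic to $L(\bigoplus_{\mathbb Z}\mathbb Z/2)\subset L(\mathbb Z/2\wr\mathbb Z)$.

If $\Gamma$ is non-amenable, apply Theorem 1.3 to the action $\mathbb F_5\curvearrowright X$ of Theorem 3.1. The ergodic components of $\Gamma\curvearrowright Z$ are $\mathbb F_5$-invariant. Since $X$ is ergodic, almost all of them project onto the measure of $X$. We may therefore assume that $\Gamma\curvearrowright Z$ is free and ergodic.

Then $M=L^\infty(Z)\rtimes\Gamma$ is a II$_1$ factor containing $L^\infty(X)$. The homomorphism from $\mathbb F_5$ to the full group gives a representation of $\mathbb F_5$ in $M$ which implements the action on $L^\infty(X)$. Every normal $*$-homomorphism $M\to LG$ scales the trace. So an embedding into a group inclusion would provide the data excluded by Theorem 3.1. ∎

**3.3 Corollary.** *Let $\Gamma$ be non-amenable and let $\mathcal R$ be the orbit equivalence relation of the action just constructed. Let a countable group $\Delta$ act by continuous automorphisms on a compact metrizable abelian group $Y$, and let $Y_0\subset Y$ have positive Haar measure. Then no subrelation of the restriction to $Y_0$ of the $\Delta$-orbit relation admits a class-bijective quotient map onto $\mathcal R$ that preserves the normalized measures.*

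*Proof.* Given such a map, the action $\mathbb F_5\curvearrowright Z$ lifts to an action on $Y_0$ which has its orbits inside the $\Delta$-orbits and has $X$ as a quotient. Each free generator acts piecewise by elements of $\Delta$. It is therefore implemented by a unitary in the corner of
$$L^\infty(Y)\rtimes\Delta=L(\hat Y\rtimes\Delta)$$
determined by $Y_0$. These five unitaries define a representation of $\mathbb F_5$. This contradicts Theorem 3.1, with $H=\hat Y$. ∎

To prove Theorem 3.1, we have to deal with the fact that an arbitrary sequence in $LG$ may require arbitrarily many Fourier coefficients. We show that this cannot happen for the image of a relative property (T) subset.

Let $\Lambda=SL_3(\mathbb Z)$, which is $2$-generated and has property (T). Fix a surjection $\mathbb F_2\to\Lambda$ and form $\Sigma=(\bigoplus_\Lambda\mathbb Z/q)\rtimes\mathbb F_2$ as in Theorem 1.2. Let $S$ consist of $b_1$ and the two free generators of $\mathbb F_2$.

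Call a non-commutative $*$-polynomial in variables indexed by $S$ *admissible* if its coefficients lie in $\mathbb Q(i)$ and its value at every tuple of contractions is a contraction.

**3.4 Proposition.** *For every $\eta>0$ there are $\varepsilon>0$ and finite sets $\mathcal P_\lambda$ of admissible polynomials, for $\lambda\in\Lambda$, with the following property.*

*Let $\pi$ be a homomorphism from $\Sigma$ to the unitary group of a tracial von Neumann algebra $\mathcal N$. Let $z=(z_s)_{s\in S}$ be contractions in $\mathcal N$ with $\|z_s-\pi(s)\|_2\le\varepsilon$. Then for every $\lambda\in\Lambda$ there is $P\in\mathcal P_\lambda$ such that $\|P(z)-\pi(b_\lambda)\|_2<\eta$.*

*Proof.* By Theorem 1.2, choose $\varepsilon$ such that every normalized positive definite function with $|1-\varphi|\le\varepsilon^2$ on $S$ satisfies $|1-\varphi(b_\lambda)|\le\eta^2/4$ for all $\lambda$.

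Enumerate the admissible polynomials as $P_1,P_2,\dots$ and fix $\lambda$. Suppose that no set $\{P_1,\dots,P_n\}$ can serve as $\mathcal P_\lambda$. Taking a tracial ultraproduct of counterexamples, we obtain $\mathcal N,\pi,z$ as in the statement such that
$$\|P_n(z)-\pi(b_\lambda)\|_2\ge\eta\quad\text{for all }n.\tag{f}$$

Let $B$ be the unital von Neumann algebra generated by $z$. The function $\varphi(g)=\|E_B(\pi(g))\|_2^2$ is positive definite, being the coefficient of the Jones projection $e_B$ in the conjugation representation on $L^2(\langle\mathcal N,e_B\rangle)$. Also, $1-\varphi(g)$ is the square of the $\|\cdot\|_2$-distance from $\pi(g)$ to $B$. Our choice of $\varepsilon$ gives
$$\|\pi(b_\lambda)-E_B(\pi(b_\lambda))\|_2\le\eta/2.$$

By Kaplansky's theorem, $E_B(\pi(b_\lambda))$ is a $\|\cdot\|_2$-limit of contractions in $C^*(1,z)$. These lift to contractions in the universal unital C\*-algebra generated by contractions indexed by $S$. The admissible polynomials are norm dense in the unit ball of that algebra. So some $P_n(z)$ is at distance less than $\eta$ from $\pi(b_\lambda)$, contradicting (f). ∎

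*Proof of Theorem 3.1.* For each $k\ge1$, let $\varepsilon_k$ and $\mathcal P_{k,\lambda}$ be given by Proposition 3.4 for $\eta=\delta/\sqrt k$. Enumerate $\Lambda=\{\lambda_1,\lambda_2,\dots\}$.

For each $j$, choose $m_j\ge j$ such that $P(z)$ is $m_j$-simple whenever $P\in\bigcup_{k\le j}\mathcal P_{k,\lambda_j}$ and $z$ is a tuple of $j$-simple elements of a group algebra. This is possible, independently of the group, because only finitely many admissible polynomials are involved. By Theorem 2.1, there is a colored set $(W_j,c_j)$ with no model of complexity at most $m_j$.

Let $X=[0,1)^\Lambda$, with the product of the Lebesgue measures. We define an action of $\mathbb F_5=\mathbb F_2*\mathbb F_3$ as follows.

- The group $\mathbb F_2$ acts through the Bernoulli shift of $\Lambda$. This already makes the action ergodic.
- For each $j$, divide $[0,1)$ into intervals $(I_{j,v})_{v\in W_j}$ of equal length, in such a way that $\lfloor qr\rfloor\equiv c_j(v)\pmod q$ for $r\in I_{j,v}$. This is possible since the fibers of $c_j$ have equal size. The generator $s_i$ of $\mathbb F_3$ acts on all coordinates at once. On the coordinate $\lambda_j$ it translates $I_{j,v}$ onto $I_{j,s_iv}$.

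Suppose that $G,H,\theta$ and $(v_g)$ are as in the statement. Since $L^2(X)$ is separable, we may assume that $G$ is countable. Put $p=\theta(1)$ and $\beta=\tau(p)$, and choose $k$ with $\beta\ge1/k$.

For $\lambda\in\Lambda$, define $\phi_\lambda\in L^\infty(X)$ by $\phi_\lambda(r)=\zeta^{\lfloor qr_\lambda\rfloor}$. The formulas
$$\pi(b_\lambda)=\theta(\phi_\lambda)+1-p,\qquad\pi(g)=v_g+1-p\quad(g\in\mathbb F_2)$$
define a homomorphism from $\Sigma$ to the unitary group of $LG$.

For some $j\ge k$, we can find $j$-simple elements $(z_s)_{s\in S}$ and $x_1,x_2,x_3$ with
$$\|z_s-\pi(s)\|_2\le\varepsilon_k,\qquad\|x_i-v_{s_i}\|_2\le\delta\sqrt\beta.$$
By Proposition 3.4, there is $P\in\mathcal P_{k,\lambda_j}$ such that
$$\|P(z)-\pi(b_{\lambda_j})\|_2<\delta/\sqrt k\le\delta\sqrt\beta.$$
The element $x_0=E_H(P(z))\in\mathbb CH$ is $m_j$-simple. Since $\pi(b_{\lambda_j})\in LH$, applying $E_H$ and multiplying by $p$ gives
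$$\|x_0p-\theta(\phi_{\lambda_j})\|_2\le\delta\sqrt\beta.$$

Finally, for $v\in W_j$, let $p_v$ be the image under $\theta$ of the indicator function of $\{r\in X\mid r_{\lambda_j}\in I_{j,v}\}$, and put $u_i=v_{s_i}$. These form a model of $W_j$ in which $a=\theta(\phi_{\lambda_j})$. The elements $x_0,\dots,x_3$ show that its complexity is at most $m_j$. This contradicts the choice of $W_j$. ∎
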